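# The periodic orbit conjecture on pluriclosed manifolds and the analyticity of the bad set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a holomorphic foliation with compact projective leaves is stable whenever the ambient manifold carries a pluriclosed metric. We also prove stability, with no hypothesis on the leaves, in codimension two on astheno-Kähler manifolds.

On an arbitrary complex manifold, we show that the unstable leaves form an analytic set and that all holonomy groups are virtually nilpotent, provided that the general leaf is projective of non-negative Kodaira dimension. As a consequence, on a compact manifold such a foliation is stable if its canonical bundle has non-positive degree.

## 1. Introduction

The aim of this paper is to prove the holomorphic periodic orbit conjecture for large classes of non-Kähler manifolds, and to describe the set where it could fail, in every dimension and codimension.

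Let $\mathcal F$ be a regular holomorphic foliation of dimension $p\ge1$ and codimension $q\ge 1$ on a connected complex manifold $M$. We call $\mathcal F$ *compact* if all its leaves are compact. A compact foliation is *stable* if all its holonomy groups are finite. Equivalently, the volume of the leaves is locally bounded [Eps76]. The periodic orbit conjecture predicts stability when $M$ is compact. Its real version holds in codimension two [EMS77, Vog76] and fails in higher codimension [Sul76, EV78].

Three classical theorems are available in the holomorphic category. The conjecture holds on Kähler manifolds [EMS77] (see also [Per01]), in codimension one [Kau78], and for holomorphic flows [Hol77]. Müller found an unstable example on a non-compact manifold (cf. [Hol80]).

Recently, Ribón proved that every leaf lies in a germ of invariant analytic set of dimension greater than $p$ on which the foliation is stable [Rib26a]. For compact $M$ and $q=2$, he then found a compact invariant analytic set with stable restriction inside each connected component of the set of unstable leaves [Rib26b].

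**Definition 1.** A real $(k,k)$-form $\Omega$ is *plurinegative* if $dd^c\Omega$ is non-positive on every complex $(k+1)$-plane. It is *pluriclosed* if $dd^c\Omega=0$. A Hermitian metric is plurinegative or pluriclosed if its $(1,1)$-form is.

Our first result removes the Kähler hypothesis for foliations with projective leaves.

**Theorem 1.** *Let $\mathcal F$ be a compact holomorphic foliation with projective leaves on a manifold that admits a pluriclosed, or more generally a plurinegative, Hermitian metric. Then $\mathcal F$ is stable.*

It is the case $k=1$ of the next statement. Neither result requires $M$ to be compact.

**Theorem 2.** *Let $\mathcal F$ be a compact holomorphic foliation and let $1\le k\le p$. Suppose that $M$ carries a plurinegative $(k,k)$-form that is positive on all complex $k$-planes tangent to $\mathcal F$. If $k<p$, suppose also that the leaves with trivial holonomy are projective. Then $\mathcal F$ is stable.*

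The case $k=p$ contains the Kähler theorem. It also contains the codimension one theorem on compact manifolds, since these have Gauduchon metrics, that is, metrics with $dd^c\omega^{n-1}=0$, where $n=\dim M$ [Gau77]. Recall that a metric is *astheno-Kähler* if $dd^c\omega^{n-2}=0$.

**Corollary 1.** *Compact holomorphic foliations by curves on pluriclosed manifolds are stable. So are compact holomorphic foliations of codimension two on astheno-Kähler manifolds.*

Next we drop every assumption on $M$.

**Definition 2.** Let $X\subset M$ be an invariant analytic set. Its *bad set* $B(X)$ is the union of the leaves in $X$ whose holonomy group, restricted to $X$, is infinite. The *Epstein hierarchy* is the sequence $B_0=M$, $B_{j+1}=B(B_j)$.

For smooth foliations the bad sets are merely closed. We show that they are analytic for a wide class of leaves, which includes curves of positive genus, abelian varieties, projective Calabi–Yau manifolds and projective manifolds of general type. We write $K_{\mathcal F}=\det T^*\mathcal F$.

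**Theorem 3.** *Let $\mathcal F$ be a compact holomorphic foliation whose leaves with trivial holonomy are projective of non-negative Kodaira dimension. Then:*

*(a) $B(M)$ is a proper analytic subset of $M$;*

*(b) every holonomy group of $\mathcal F$ is virtually nilpotent;*

*(c) $K_{\mathcal F}$ has a singular metric whose curvature current is positive and has Lelong number at least $1/(3q)$ at every point of $B(M)$.*

**Theorem 4.** *Suppose that $M$ is compact and that all leaves of $\mathcal F$ are projective of non-negative Kodaira dimension. Then every $B_j$ is analytic and $B_q=\emptyset$. Thus $M$ is the union of at most $q$ invariant, locally closed analytic sets $B_j\setminus B_{j+1}$, and $\mathcal F$ is stable on each of them.*

Part (c) of Theorem 3 gives further cases of the conjecture. They extend Holmann's theorem for non-vanishing vector fields to higher dimensional groups.

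**Corollary 2.** *In the setting of Theorem 3, suppose that $M$ is compact and that $K_{\mathcal F}$ has non-positive degree for some Gauduchon metric. Then $\mathcal F$ is stable. In particular, a locally free action of a complex Lie group with projective orbits on a compact complex manifold is stable.*

In codimension two, the stable set of [Rib26b] can be taken to be the whole bad set.

**Corollary 3.** *In the setting of Theorem 3, suppose that $q=2$. Then $B(M)$ is empty or a hypersurface, and the restriction of $\mathcal F$ to it is stable.*

These results do not decide the conjecture on an arbitrary compact complex manifold. The hypotheses on the metric and on the leaves are used in an essential way.

All the proofs compare two rates of growth. Starting from the algebraic structure of holonomy groups found in [Rib26a], we show that a leaf at distance $\rho$ from a compact leaf $L$ follows the holonomy cover of $L$ over a distance of order at least $\rho^{-1/(2q)}$. On the other hand, a plurisubharmonic function cannot tend to $-\infty$ faster than a multiple of $\log\rho$.

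For Theorem 2 we apply this comparison to the volume of complete intersections in the leaves. The superharmonicity of the volume of cycles with respect to a plurinegative form is an idea of Ivashkovich, who used it to bound cycles and to study foliations by curves [Iva04, Iva11]. For Theorem 3 we apply the comparison to the relative Bergman kernel of Berndtsson and Păun [BP08]. The use of plurisubharmonic variation on the canonical bundle of a foliation goes back to Brunella [Bru03].

Section 2 collects the results that we quote. The estimates on holonomy are proved in section 3, and section 4 deals with polarizations. Theorems 1 and 2 are proved in section 5, and the remaining results in section 6.

## 2. Preliminaries

### 2.1. Plurisubharmonic functions

We abbreviate plurisubharmonic to psh, and we exclude the constant $-\infty$.

**Definition 3.** A subset of an irreducible complex space is *thin* if it is contained in a countable union of locally closed analytic subsets of smaller dimension.

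Thin sets are pluripolar and have measure zero. We use the following standard facts on a complex manifold [Dem, Chapters I and III].

* **(P1)** The complement of a closed thin set in a connected manifold is connected. A psh function on this complement, locally bounded above near the thin set, has a unique psh extension.
* **(P2)** The supremum of countably many non-positive psh functions agrees almost everywhere with a psh function. An inequality between psh functions that holds almost everywhere holds everywhere.
* **(P3)** If $\psi$ is psh near $a$, then $\sup_{|z-a|<\rho}\psi$ is a convex function of $\log\rho$. Hence it is at least $C\log\rho$ for some $C>0$ and all small $\rho$.
* **(P4)** If $\psi\le c\log|z-a|+O(1)$, then the Lelong number satisfies $\nu(\psi,a)\ge c$. For $c>0$, the set $\{a:\nu(\psi,a)\geq c\}$ is analytic [Siu74], and $\psi=-\infty$ on it.

### 2.2. Holonomy

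From now on $\mathcal F$ is compact. Its leaves are closed, so its holonomy groups have finite orbits [Rib26a, Proposition 10]. The following statement gathers [Rib26a, Theorems 3 and 4] and the remark on eigenvalues used in the proof of Proposition 7 there.

**Theorem A (Ribón).** *Let $G<\mathrm{Diff}(\mathbb C^q,0)$ be the holonomy group of a leaf of $\mathcal F$. Then $G$ is virtually solvable, and the eigenvalues of its elements have modulus one. Moreover, there is a $G$-invariant germ of analytic set of positive dimension on which $G$ acts through a finite group.*

Let $X$ be an irreducible invariant analytic set. In a foliated chart it is the product of a plaque and an analytic subset of the transversal. In particular its regular part is invariant.

**Definition 4.** We denote by $X^\circ$ the union of the leaves in the regular part of $X$ whose holonomy, restricted to $X$, is trivial.

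By Reeb's local stability theorem, $X^\circ$ is open. Each of its leaves has a saturated neighborhood $\mathcal X\subset X^\circ$ with a proper holomorphic submersion
$$\pi:\mathcal X\to W \tag{1}$$
onto a transversal ball, whose fibers are the leaves.

The set $X\setminus X^\circ$ is thin, and so is its trace on each transversal. Indeed, the holonomy is represented by countably many maps with connected domains. The fixed points of such a map form a proper analytic subset, unless the map is the identity.

## 3. The polynomial range of holonomy

Fix a Hermitian metric on $M$, a leaf $L$ and a point $z_0\in L$. Take a foliated chart $P\times T$ centered at $z_0$, where $P\subset\mathbb C^p$ and $T\subset\mathbb C^q$ are balls and the plaques are the sets $P\times\{t\}$. We assume that the chart extends to a neighborhood of its closure. We identify $T$ with $\{0\}\times T$ and write $\mathbb B_\rho\subset T$ for the ball of radius $\rho$ about $0$. Let $G$ be the holonomy group of $L$ on $T$.

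Choose a tubular neighborhood $r:U\to L$ whose fibers are transverse to $\mathcal F$ and such that $r^{-1}(z_0)$ is a neighborhood of $0$ in $T$. Fix a compact neighborhood $U_0\subset U$ of $L$. A *lift* of a path in $L$ is a path in $U$, tangent to $\mathcal F$, that projects onto it.

Let $X\supset L$ be an irreducible invariant analytic set; the case $X=M$ is allowed. By Theorem A and the Lie–Kolchin theorem, after a linear change of coordinates in $T$ there is a finite index subgroup $G_1<G$ with two properties:

* its linear parts are upper triangular, with diagonal entries of modulus one;
* it preserves each irreducible component of the germ $(X\cap T,0)$.

**Lemma 1.** *There are constants $c,C>0$ with the following property. Let $R\ge1$ and put $\rho(R)=cR^{-2q}$. Every path $\gamma$ in $L$ of length at most $R$ that starts at $z_0$ has a lift inside $U_0$ starting at any given $t\in\mathbb B_{\rho(R)}$.*

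*If $\gamma$ is a loop, the endpoint $g_\gamma(t)$ of the lift is holomorphic in $t\in\mathbb B_{\rho(R)}$. If moreover the germ of $g_\gamma$ lies in $G_1$, then*
$$|g_\gamma(t)|\le CR^{q-1}|t|. \tag{2}$$

*Proof.* Let $L_1\to L$ be the finite pointed cover defined by $G_1$, and let $D$ be its diameter. Choose $\delta\le 1$ such that all paths of length at most $2D+1$ starting at $z_0$ lift inside $U_0$ from every point of $\mathbb B_{2\delta}$.

The based loops in $L_1$ of length at most $2D+1$ represent finitely many homotopy classes. Their holonomy maps therefore form a finite set $\Sigma$ of holomorphic maps on $\mathbb B_{2\delta}$, with germs in $G_1$.

Consider the norm
$$\|t\|_R=\Big(\sum_{j=1}^qR^{2(j-1)}|t_j|^2\Big)^{1/2},\qquad |t|\le\|t\|_R\le R^{q-1}|t|.$$
Passing to this norm multiplies the $(i,j)$ entry of a matrix by $R^{i-j}$. So there is a constant $C_1$, independent of $R$, such that for all $h\in\Sigma$ and $|t|\le\delta$,
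$$\|h(t)\|_R\le (1+C_1/R)\|t\|_R+C_1R^{q-1}\|t\|_R^2 .$$
Hence
$$\|h(t)\|_R\le(1+2C_1/R)\|t\|_R\quad\text{whenever }\|t\|_R\le\delta R^{-q}. \tag{3}$$

Put $C=e^{4C_1}$ and take $c\le\delta/C$. If $|t|<\rho(R)$, then $C\|t\|_R\le\delta R^{-q}$. By (3), any composition of at most $2R$ elements of $\Sigma$ is defined at $t$ and multiplies $\|t\|_R$ by at most $C$.

Now regard $\gamma$ as a path in $L_1$ and cut it into $s\le 2R$ pieces $\gamma_1,\dots,\gamma_s$ of length at most one. Join the base point to the end of $\gamma_i$ by a path $\sigma_i$ of length at most $D$, and let $\sigma_0$ be constant. The loop $\sigma_{i-1}\gamma_i\sigma_i^{-1}$ has holonomy $h_i\in\Sigma$.

All the points $t_i=h_i\circ\dots\circ h_1(t)$, with $t_0=t$, satisfy $|t_i|\le\delta$. The required lift of $\gamma_{i+1}$ is the last part of the lift of $\sigma_i\gamma_{i+1}$ from $t_i$. This proves the existence of the lift, and holomorphy is clear.

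If the holonomy of $\gamma$ lies in $G_1$, we may take $\sigma_s$ constant. Then $g_\gamma(t)=t_s$, which gives (2). ∎

Let $Y$ be an irreducible component of the germ $(X\cap T,0)$. By the local conic structure of analytic sets, $Y\cap\mathbb B_\rho$ is irreducible for all small $\rho$. We decrease $c$ so that this applies to all the balls considered below. Then $g_\gamma$ maps $Y\cap\mathbb B_{\rho(R)}$ into $Y$ whenever $\gamma$ has length at most $R$ and holonomy in $G_1$.

**Definition 5.** We denote by $N_Y(R)$ the number of elements of $G_1|_Y$ that are holonomies of loops of length at most $R$.

**Remark 1.** The group $G_1|_Y$ is finitely generated, and a word of length $\ell$ in fixed generators is represented by a loop of length $O(\ell)$. So $N_Y$ dominates the growth function of this group, up to a linear change of variable. In particular, if $G_1|_Y$ is infinite, then $N_Y(R)\ge c'R$ for some $c'>0$.

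**Lemma 2.** *Let $t\in Y\cap X^\circ$ with $|t|<\rho(2R)$. Let $\gamma,\gamma'$ be loops of length at most $R$ with holonomy in $G_1$. If $g_\gamma(t)=g_{\gamma'}(t)$, then $g_\gamma$ and $g_{\gamma'}$ define the same element of $G_1|_Y$.*

*Proof.* The loop $\gamma\gamma'^{-1}$ has length at most $2R$ and lifts to a loop in the leaf of $t$. This leaf has trivial holonomy in $X$. So $g_{\gamma\gamma'^{-1}}$ is the identity on a neighborhood of $t$ in $Y$, and hence on the irreducible set $Y\cap\mathbb B_{\rho(2R)}$. ∎

For $X=M$ the same argument shows that nearby leaves are long, and not merely of large volume. We write $L_t$ for the leaf through $t$.

**Lemma 3.** *Suppose that $G$ is infinite. Let $k\geq 1$ and let $\Omega$ be a $(k,k)$-form that is positive on the complex $k$-planes tangent to $\mathcal F$. There is $c_1>0$ with the following property.*

*For all $R\ge4$ and all $t\in M^\circ\cap\mathbb B_{\rho(2R)}$, there is a point $t'\in L_t$ such that*
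$$\int_Z\Omega\ge c_1R$$
*for every connected compact analytic set $Z\subset L_t$ of pure dimension $k$ that contains $t$ and $t'$.*

*Proof.* The holonomy cover $\hat L$ of $L$ is complete and non-compact. Let $\hat B(R)$ be the open ball of radius $R$ about its base point. Define $\iota:\hat B(R)\to L_t$ by lifting paths of length less than $R$ from $t$.

This map is well defined. Two such paths with the same endpoint in $\hat L$ form a loop whose holonomy germ is trivial. By Lemma 1 and the identity principle, its holonomy is the identity on $\mathbb B_{\rho(2R)}$.

The map $\iota$ is injective. If two paths have lifts with the same endpoint, they form a loop whose holonomy fixes $t$. As $t\in M^\circ$, this holonomy is the identity near $t$, hence on $\mathbb B_{\rho(2R)}$. So the two paths have the same endpoint in $\hat L$.

Finally, $r\circ\iota$ is the covering projection, so $\iota$ is an open embedding. Its local distortion is bounded independently of $t$ and $R$, because its image lies in $U_0$.

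Let $t'$ be the image of a point at distance $R-1$ from the base point. For $0<j\le R-1$, the boundary of $\iota(\hat B(j))$ in $L_t$ is contained in the image of the sphere of radius $j$. Since $Z$ is connected, it contains a point $\iota(a_j)$ with $a_j$ on that sphere.

As $j$ runs over the odd integers at most $R-1$, the images of the unit balls about the $a_j$ are pairwise disjoint. There are at least $R/4$ of them. Each contains a ball of $L_t$ of a fixed radius, centered at the point $\iota(a_j)\in Z\cap U_0$.

By Lelong's lower bound for the volume of analytic sets, the integral of $\Omega$ over the part of $Z$ in each of these balls is at least a fixed positive constant. Since $\Omega$ is positive on the rest of $Z$, the lemma follows. ∎

## 4. Families of projective leaves

A foliation with projective leaves need not have a line bundle that is ample along the leaves. We only use local polarizations of the families (1).

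**Definition 6.** A line bundle on a projective manifold is *good* if it is very ample and has no higher cohomology.

Every sufficiently high power of an ample line bundle is good.

**Lemma 4.** *Let $\pi:\mathcal X\to W$ be a proper holomorphic submersion onto a ball, with connected projective fibers $L_w$. There is a non-empty countable family $(\mathcal L_j)$ of line bundles on $\mathcal X$ such that:*

*(i) each $\mathcal L_j$ is good on $L_w$ for all $w$ outside a closed thin set $S_j$;*

*(ii) for all $w$ outside a thin set, the Chern classes of the good line bundles on $L_w$ are exactly the classes $c_1(\mathcal L_j|_{L_w})$.*

*Proof.* The fibers are Kähler, so their Hodge numbers are constant. Hence the sheaves $R^i\pi_*\mathcal O$ are locally free and commute with base change. As $W$ is Stein and contractible,
$$H^i(\mathcal X,\mathcal O)=H^0(W,R^i\pi_*\mathcal O),\qquad H^2(\mathcal X,\mathbb Z)=H^2(L_w,\mathbb Z).$$
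Each class in the countable group $H^2(\mathcal X,\mathbb Z)$ thus defines a holomorphic section of $R^2\pi_*\mathcal O$. Let $S$ be the union of the zero sets of those sections that do not vanish identically. It is thin.

Let $w\notin S$. By the exponential sequence, the Chern class of a line bundle on $L_w$ is the class of a line bundle on $\mathcal X$. The map $H^1(\mathcal X,\mathcal O)\to H^1(L_w,\mathcal O)$ is onto, so the line bundle itself extends to $\mathcal X$.

Suppose that a line bundle on $\mathcal X$ is good on one fiber. By Grauert's theorems, its higher cohomology vanishes on the fibers outside a proper analytic subset of $W$, and there its sections extend locally. In that connected open set, the fibers on which it is not very ample correspond to a proper analytic subset. So the bundle is good outside a closed thin set.

For each class that is the Chern class of a bundle on $\mathcal X$ which is good on some fiber, choose one such bundle $\mathcal L_j$. Then (i) holds, and (ii) holds for $w\notin S\cup\bigcup_j S_j$. The family is non-empty because every fiber has a good line bundle. ∎

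## 5. Plurinegative forms

Let $\Omega$ be a form as in Theorem 2. We attach a number $A(L')\ge0$ to each leaf $L'\subset M^\circ$.

If $k=p$, we put $A(L')=\int_{L'}\Omega$.

Suppose that $k<p$, and let $\kappa$ be a Kähler form on the projective manifold $L'$. By Stokes' theorem,
$$\int_{L'}dd^c\Omega\wedge\kappa^{p-k-1}=0 .$$
The integrand at a point is a positive multiple of the average of $dd^c\Omega$ over the complex $(k+1)$-planes tangent to $L'$. All these values are non-positive, so they all vanish. Hence $dd^c\Omega$ restricts to zero on $L'$.

Let $\mathcal L$ be a line bundle on $L'$ with a smooth Chern form $\Theta$. By the $\partial\bar\partial$-lemma, the number
$$A(L',\mathcal L)=\int_{L'}\Omega\wedge\Theta^{p-k}$$
depends only on $c_1(\mathcal L)$. For the same reason,
$$A(L',\mathcal L)=\int_Z\Omega \tag{4}$$
whenever the cycle $Z$ is a proper intersection of $p-k$ divisors in $|\mathcal L|$. We define $A(L')$ as the infimum of $A(L',\mathcal L)$ over all good line bundles $\mathcal L$.

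**Proposition 1.** *Let $T$ be a transversal ball. There is a psh function $v\le0$ on $T$ such that $v(t)=-A(L_t)$ for almost every $t\in T\cap M^\circ$.*

*Proof.* We first work on a ball $W\subset T\cap M^\circ$ as in (1).

Let $(Z_w)$ be a smooth holomorphic family of compact $k$-dimensional submanifolds of $M$. Integration along the fibers commutes with $dd^c$. So the Levi form of $w\mapsto\int_{Z_w}\Omega$ is the fiber integral of $dd^c\Omega$, which is non-positive. Therefore $w\mapsto-\int_{Z_w}\Omega$ is psh. This settles the local statement when $k=p$.

Let $k<p$ and take the bundles $\mathcal L_j$ of Lemma 4. The function $A_j(w)=A(L_w,\mathcal L_j)$ is smooth on $W$, since it can be computed with a Chern form on $\mathcal X$.

Given $w_0\notin S_j$, choose by Bertini's theorem $p-k$ sections of $\mathcal L_j|_{L_{w_0}}$ that meet transversally. They extend to the nearby fibers and define a smooth family $(Z_w)$. By (4), $-A_j$ is psh and negative near $w_0$. By continuity, it is psh and non-positive on all of $W$.

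By Lemma 4(ii), $-A(L_w)=\sup_j(-A_j(w))$ for almost every $w$. By (P2), this agrees almost everywhere with a non-positive psh function on $W$.

These local functions coincide on overlaps, because they agree almost everywhere. So they define a non-positive psh function on $T\cap M^\circ$. It extends to $T$ by (P1). ∎

*Proof of Theorems 1 and 2.* Suppose that a leaf $L$ has infinite holonomy, and use the notation of section 3 with $X=M$. Let $R\geq 4$ and $t\in M^\circ\cap\mathbb B_{\rho(2R)}$, and let $t'$ be given by Lemma 3. We claim that
$$A(L_t)\ge c_1R. \tag{5}$$

If $k=p$, apply Lemma 3 to $Z=L_t$.

If $k<p$, embed $L_t$ in a projective space by an arbitrary good line bundle $\mathcal L$. The hyperplanes through $t$ and $t'$ have a line as their base locus. Since $k\ge1$, $p-k$ general such hyperplanes cut $L_t$ properly, in a $k$-cycle $Z$ that contains $t$ and $t'$.

The support of $Z$ is connected, being a positive dimensional linear section of the expected dimension of an irreducible projective variety. By (4) and Lemma 3, $A(L_t,\mathcal L)\ge c_1R$. Taking the infimum over $\mathcal L$ gives (5).

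Let $v$ be the function of Proposition 1. By (5) and (P2), $v\le-c_1R$ on the ball of radius $c(2R)^{-2q}$. In other words, there is $c''>0$ such that
$$\sup_{\mathbb B_\rho}v\le -c''\rho^{-1/(2q)}$$
for all small $\rho$. This contradicts (P3).

So every holonomy group is finite, which proves Theorem 2. Theorem 1 is the case $k=1$. ∎

Corollary 1 is the case $k=p$, with $\Omega=\omega$ or $\Omega=\omega^{n-2}$.

## 6. The bad set

We begin with an example in the spirit of Müller's. It shows that the bad set in Theorem 3 can be non-empty, and that Theorem 1 needs a hypothesis on $M$.

**Example 1.** Let $E=\mathbb C/\Lambda$ be an elliptic curve, $\mathbb D$ the unit disc, and $V\subset E$ a small disc with flat coordinate $s$. Glue $\mathbb D^*\times E\times E$ to $\mathbb D\times V\times E$ by the map $(x,s,y)\mapsto(x,s,y+s/x)$.

The vector field $x\partial_s$ of the first piece becomes $x\partial_s+\partial_y$ in the second. It defines a foliation by elliptic curves on a non-compact threefold. The leaves in $\{x=0\}$ have holonomy $(x,s)\mapsto(x,s+\lambda x)$, $\lambda\in\Lambda$, and they form the bad set.

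Throughout the rest of the section, $X$ is an irreducible invariant analytic set whose leaves in $X^\circ$ are projective of non-negative Kodaira dimension. We assume that $X=M$ or that $M$ is compact.

Let $\mu:\tilde X\to X$ be the canonical resolution of singularities [Wło09]. It is an isomorphism over the regular part. The centers of its blow-ups are invariant under local automorphisms, so local vector fields tangent to $\mathcal F$ lift to $\tilde X$. They define a regular foliation $\tilde{\mathcal F}$ whose leaves cover leaves of $\mathcal F$, and $K_{\tilde{\mathcal F}}=\mu^*K_{\mathcal F}$.

### 6.1. The Bergman kernel of the leaves

Let $X'\subset X^\circ$ be the union of the leaves near which the map (1) is a projective morphism. It is open and saturated. By Lemma 4, its complement is thin, and so are the traces of this complement on transversals. We regard $X'$ as an open subset of $\tilde X$. It is connected by (P1).

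The plurigenera are constant in smooth projective families [Siu02]. So there is $m\ge2$ such that $d=h^0(L',mK_{L'})$ is positive and independent of the leaf $L'\subset X'$.

On each such leaf, define a non-negative volume form by
$$\mathcal B(z)=\sup\Big\{|\sigma(z)|^{2/m}:\ \sigma\in H^0(L',mK_{L'}),\ \int_{L'}|\sigma|^{2/m}=1\Big\}.$$
In a foliated chart with leafwise coordinate $w$, write $\mathcal B=e^{\psi}\,d\lambda(w)$, where $\lambda$ is Lebesgue measure.

**Theorem B (Berndtsson–Păun [BP08]; see [PT18] for projective morphisms of complex manifolds).** *For a smooth projective family with connected fibers and non-zero $m$-th plurigenus, the local weights $\psi$ are psh on the total space.*

**Lemma 5.** *We have $1\le\int_{L'}\mathcal B\le d$ for every leaf $L'\subset X'$. The weights $\psi$ are locally bounded above near every point of $X$, and they extend to psh weights of a singular metric on $K_{\tilde{\mathcal F}}$.*

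*Proof.* The lower bound is clear. For the upper bound, choose normalized sections $\sigma_1,\dots,\sigma_d$ whose determinant has maximal modulus. By Cramer's rule, any normalized section is $\sigma=\sum a_i\sigma_i$ with $|a_i|\le1$. Since $m\geq 2$, we get $\mathcal B\le\sum_i|\sigma_i|^{2/m}$. So the integral is at most $d$.

On a plaque, write a normalized section as $s(w)(dw)^{\otimes m}$. The function $|s|^{2/m}$ is psh, and its integral over the plaque is at most one up to a constant normalizing factor. By the mean value inequality, it is uniformly bounded on smaller plaques. So $\psi$ is locally bounded above. It extends by Theorem B and (P1). ∎

The total mass of $\mathcal B$ on a leaf is bounded, whereas a leaf close to the bad set returns many times to the same chart. The next proposition turns this observation into a pointwise estimate. We use the notation of section 3 at a point $z_0\in X$, and we put $Y'=Y\cap X'$.

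**Proposition 2.** *There are constants $c_2,C_2>0$ and a ball $P'\subset P$ about $0$ such that, for all $R\geq1$,*
$$\psi(w,t)\le C_2-\log N_Y(R)\qquad\text{if } w\in P',\ t\in Y',\ |t|<c_2R^{-3q}.$$

*Proof.* Let $e=\dim Y$. If $e=0$ there is nothing to prove, since then $N_Y=1$. Assume $e\geq1$.

We first record a mean value inequality. There is $K\geq 1$ such that, for small $\rho$ and every bounded psh function $F\ge0$ on $Y'\cap\mathbb B_\rho$,
$$\sup_{Y'\cap\mathbb B_{\rho/K}}F\le K\rho^{-2e}\int_{Y'\cap\mathbb B_\rho}F,\qquad \operatorname{vol}(Y\cap\mathbb B_\rho)\le K\rho^{2e}. \tag{6}$$
The second inequality expresses the finiteness of the multiplicity of $Y$.

For the first, take an orthogonal projection $\mathrm{pr}:Y\to\mathbb C^e$ whose kernel meets the tangent cone of $Y$ only at $0$. It is finite near $0$, and $|t|\le K_0|\mathrm{pr}(t)|$ on $Y$ for some constant $K_0$. Sum $F$ over the fibers of $\mathrm{pr}$. This gives a bounded psh function outside a closed thin subset of the ball of radius $\rho/K_0$ in $\mathbb C^e$. It extends by (P1), and it dominates $F$. The usual mean value inequality for this function gives (6).

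Now consider the bounded psh function
$$f(t)=\int_Pe^{\psi(w,t)}\,d\lambda(w),\qquad t\in Y'.$$
Put $\rho=\rho(2R)$. Choose loops of length at most $R$ that represent the $N=N_Y(R)$ elements of Definition 5, and let $g_1,\dots,g_N$ be their holonomy maps. They send $Y'\cap\mathbb B_\rho$ into $Y'$, because $X'$ is saturated.

For $t\in Y'\cap\mathbb B_\rho$, the points $g_i(t)$ are distinct by Lemma 2. So the plaques $P\times\{g_i(t)\}$ are disjoint subsets of the leaf $L_t$. Lemma 5 gives
$$\sum_{i=1}^Nf(g_i(t))\le d. \tag{7}$$

Let $a\in Y'$ with $|a|<c_2R^{-3q}$. If $c_2$ is small enough, independently of $R$, then (2) applied to the reversed loops shows that $g_i^{-1}(a)\in Y'\cap\mathbb B_{\rho/K}$ for every $i$. Applying (6) to $F=f\circ g_i$, we get
$$f(a)\le K\rho^{-2e}\int_{Y'\cap\mathbb B_\rho}f\circ g_i .$$
Summing over $i$ and using (7) and (6), we obtain $Nf(a)\le K^2d$.

Finally, the mean value inequality on the plaque bounds $e^{\psi(w,a)}$ by a constant multiple of $f(a)$ for $w$ in a smaller ball $P'$. ∎

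### 6.2. Analyticity

Consider the set
$$\mathcal E=\{\tilde z\in\tilde X:\ \nu(\psi,\tilde z)\ge 1/(3q)\},$$
which is analytic by (P4). Let $\mathcal E'$ be the union of the leaves of $\tilde{\mathcal F}$ contained in $\mathcal E$.

By the identity principle, a leaf lies in $\mathcal E$ as soon as one of its plaques does. In a foliated chart, $\mathcal E'$ is therefore defined by the conditions $(w,t)\in\mathcal E$ for all $w$. So $\mathcal E'$ is analytic.

**Proposition 3.** *We have $B(X)=\mu(\mathcal E')$. In particular, $B(X)$ is a proper analytic subset of $X$.*

*Proof.* Let $z_0\in B(X)$. Then $G_1|_Y$ is infinite for some irreducible component $Y$ of $(X\cap T,0)$. By Remark 1 and Proposition 2,
$$\psi(w,t)\le\frac1{3q}\log|t|+O(1)\qquad\text{for } w\in P' \text{ and small } t\in Y'. \tag{8}$$

Choose $\tilde z\in\mu^{-1}(z_0)$ with a neighborhood that $\mu$ maps into $P\times Y$. By (P2), the inequality (8) holds on a full neighborhood of $\tilde z$, with $t$ replaced by the holomorphic map $t\circ\mu$. This map vanishes on the plaque of $\tilde z$. By (P4), that plaque lies in $\mathcal E$. Hence $\tilde z\in\mathcal E'$.

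Conversely, let $z_0\in X\setminus B(X)$ and let $\tilde z$ be any point of $\mu^{-1}(z_0)$. By Reeb's local stability theorem, the leaves of $X$ passing near $z_0$ stay in a fixed compact set and have bounded volume and bounded diameter.

Write $\mathcal B=e^\varphi\,dV$, where $dV$ is the Riemannian volume of the leaves. The function $\varphi$ differs locally from $\psi$ by a smooth function, so it is upper semicontinuous on $\tilde X$.

Take points $z_i\in X'$ converging to $\tilde z$ in $\tilde X$. The integral of $\mathcal B$ on the leaf of $z_i$ is at least one. So this leaf contains a point $z_i'$ with $\varphi(z_i')\ge-C_3$, where $C_3$ does not depend on $i$.

The points $z_i$ and $z_i'$ are joined by leafwise paths of bounded length in a compact subset of $\tilde X$. A subsequence of $(z_i')$ therefore converges to a point $z'$ in the leaf of $\tilde z$. By upper semicontinuity, $\varphi(z')\ge-C_3$. Thus $z'\notin\mathcal E$, and $\tilde z\notin\mathcal E'$.

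This proves the equality. The set $\mu(\mathcal E')$ is analytic by Remmert's proper mapping theorem. It is a proper subset because it misses $X^\circ$. ∎

*Proof of Theorem 3.* Take $X=M$, so that $\mu$ is the identity. Parts (a) and (c) follow from Lemma 5 and Proposition 3.

For (b), apply Proposition 2 with $Y=T$. By (P2), the estimate holds on the whole ball of radius $c_2R^{-3q}$ about $z_0$ when $R$ is large. Comparing with (P3), we get
$$\log N_T(R)\le C_4\log R$$
for some $C_4$ and all large $R$. By Remark 1, $G_1$ has polynomial growth. So $G$ is virtually nilpotent [Gro81]. ∎

**Remark 2.** If an invariant analytic set $X$ has dimension at most $p+1$, then $B(X)=\emptyset$, without any hypothesis on the leaves. Indeed, a finite index subgroup of the holonomy group preserves each branch of the transverse germ of $X$, which has dimension at most one. On the normalization of a one-dimensional branch, it induces a finitely generated subgroup of $\mathrm{Diff}(\mathbb C,0)$ with finite orbits. Such a group is finite [MM80].

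*Proof of Theorem 4.* Suppose that $B_j$ is analytic. Its irreducible components are invariant and finite in number. A holonomy group is infinite on $B_j$ exactly when it is infinite on one of these components.

So $B_{j+1}$ is the union of the sets $B(X)$, where $X$ runs over the irreducible components of $B_j$. By Proposition 3, $B_{j+1}$ is analytic and, if it is non-empty, has smaller dimension than $B_j$.

By induction, $\dim B_{q-1}\le p+1$. Then $B_q=\emptyset$ by Remark 2. ∎

*Proof of Corollary 2.* Let $\omega$ be a Gauduchon metric, and let $\Theta$ be the curvature current given by Theorem 3(c). Since $dd^c\omega^{n-1}=0$, the degree of $K_{\mathcal F}$ is $\int_M\Theta\wedge\omega^{n-1}$, up to a positive normalizing factor. If $B(M)\neq\emptyset$, then $\Theta$ is a non-zero positive current, and the degree is positive. This proves the first assertion.

For a locally free action, $T\mathcal F$ is trivial. So $K_{\mathcal F}$ has degree zero, and the leaves have Kodaira dimension zero. ∎

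*Proof of Corollary 3.* Let $z_0\in B(M)$. By Theorem A, a finite index subgroup $G_0$ of the infinite group $G$ fixes pointwise a germ $\mathfrak T$ of positive dimension.

The group $G_0$ is finitely generated. So there is a connected representative of $\mathfrak T$ near which all its elements are defined and which they fix pointwise. By the identity principle, $G_0$ injects into the holonomy group at each point of this representative. Hence $\mathfrak T\subset B(M)$.

Thus the proper analytic set $B(M)$ has dimension at least $p+1$ at each of its points. Since $\dim M=p+2$, it is a hypersurface. The restriction of $\mathcal F$ to it is stable by Remark 2. ∎
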